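\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Vs}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\se}{\mathsf e}
\newcommand{\sk}{\mathsf k}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Exact effective dynamics for $k=+1$ isotropic cosmologies\\ on arbitrarily fine lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existing lattice model of the closed FLRW universe with Thiemann's regularisation relies on a truncated series, on numerical evaluation, and on the assumption that the lattice flow preserves isotropic data. We give a model which needs none of these. For every spacing $\eps=2\pi/L$, $L\geq5$, we glue square grids on Clifford tori into a finite, connected graph in $S^3$ with overlapping cells. On these graphs Thiemann's scalar constraint has the correct continuum limit for all smooth fields, and its full flow preserves a $k=+1$ sector exactly. The reduced constraint is obtained in closed form and, for a massless scalar field, solved by elliptic functions. Every solution has one recollapse and two asymmetric bounces and is causally geodesically complete. We also derive exact models on the six regular cell decompositions of $S^3$, and we prove that the assumption fails on the hyperspherical lattice for which it was made.
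\end{abstract}

\section{Introduction}
\label{s1}

Isotropic cosmologies are the standard testing ground for the dynamics of Loop Quantum Gravity (LQG). In Loop Quantum Cosmology (LQC) one imposes the symmetry first and regularises afterwards \cite{APS}. Alternatively, one can start from the graph-preserving form \cite{AQG} of Thiemann's scalar constraint \cite{QSD} and look for cosmological solutions of the resulting lattice gauge theory. For $k=0$ this second route is well understood. It leads to the constraint of \cite{YDM,DL} and to an asymmetric bounce \cite{ADLP}. Moreover, the reduced trajectories are known to be exact trajectories of the cubic lattice \cite{HL,KL}, because the isotropic configurations are the fixed points of a symmetry group of that lattice.

Much less is known in the presence of spatial curvature. The closed models of \cite{SKL,APSV} and the open model of \cite{YZZ} are regularised after the reduction. The closest work to ours is by Liegener and Weigl \cite{LW}, who evaluated Thiemann's constraint for $k=+1$ on a hyperspherical coordinate lattice. They expanded it to seventh order in the spacing $\eps$, found a recollapse and asymmetric bounces numerically, and fitted a simple effective constraint to the data. Throughout, they \emph{assumed} that reduction commutes with the Poisson brackets, so that isotropic data stay isotropic. Symmetry restriction \cite{KL} has since been applied to spherically symmetric graphs \cite{LRR}, with $k=+1$ cosmology left to later work. Highly symmetric graphs have also been studied at the kinematical level \cite{BY}. To our knowledge, no refinable family of graphs with an exactly preserved $k=+1$ sector was known.

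In this paper we construct such a family. Its reduced gravitational constraint is, with $V_0=2\pi^2$,
\begin{align}\label{main}
\frac{6V_0}{\kappa}\sqrt p\,\left[\frac{\sin^2(\eps c)-\sin^2\eps}{\eps^2}-\frac{1+\beta^2}{\beta^2}\,\frac{\sin^2(2\eps c)}{4\eps^2}\right].
\end{align}
The difficulty is that finite isometry groups of $S^3$ do not have arbitrarily dense orbits, so the argument for $k=0$ cannot be repeated. We avoid it by using graphs whose vertices all look alike \emph{locally}, whether or not there is a global symmetry. Two ingredients are borrowed. Our plaquettes are the squares formed by a left- and a right-invariant vector field, which were used at the reduced level in \cite{SKL,APSV}. We assemble them into a finite graph by the matching argument of Lax \cite{Lax} and Alpern's device for merging cycles \cite{AP}; see \cite{KN} for finite models of group actions in general. The price is that the cells of these graphs overlap and cover $S^3$ many times. As in \cite{LW}, all statements concern the classical lattice theory at fixed $\eps$.

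The article proceeds as follows.\\
In section \ref{s2} we recall the lattice constraint, construct the graphs, and prove the continuum limit (Theorem \ref{t1}) and the exact reduction (Theorem \ref{t2}). We then treat the regular polytopes, whose cells do not overlap.\\
In section \ref{s3} we solve the dynamics with a massless scalar field (Theorem \ref{t3}) and compare with earlier models. There we disprove the assumption of \cite{LW} on their lattice and account for their fitted frequency.\\
In section \ref{s4} we summarise and list what remains open.

\section{Discretised general relativity on the three-sphere}
\label{s2}

We first fix the lattice theory, with the sign conventions of \cite{LW}. Then we choose the graphs and specialise to closed isotropic data.

\subsection{Thiemann's constraint on a fixed graph}

Let $\tau_I=-i\sigma_I/2$. We identify $\mathfrak{su}(2)$ with $\mathbb R^3$, so that $X\cdot Y=-2\Tr(XY)$ and $X\times Y=[X,Y]$. Let $\kappa=16\pi G$, let $\beta>0$ be the Immirzi parameter, and put $\lambda=\kappa\beta/2$. The triple $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$. The Ashtekar-Barbero variables are $A_a=\Gamma_a+\beta K_a$ and $E^i=e_j\times e_k$, with a positively oriented co-triad $e_a$. They obey $\{E^a_I(x),A^J_b(y)\}=\lambda\delta^a_b\delta^J_I\delta(x,y)$, and evolution is given by $\dot f=\{C,f\}$. The gravitational scalar constraint is
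\begin{align}\label{cont}
C_{\rm GR}=\frac1\kappa\,\varepsilon^{abc}\big[F_{ab}-(1+\beta^2)K_a\times K_b\big]\cdot e_c .
\end{align}

On a graph, each edge $e$ carries a copy of $T^*SU(2)$, with holonomy $h(e)$ and flux $P(e)$ \cite{QSD7}:
\begin{align}\label{alg}
\{P_I(e),h(e)\}=\lambda\tau_Ih(e),\qquad \{P_I(e),P_J(e)\}=-\lambda\varepsilon_{IJK}P_K(e).
\end{align}
The reversed edge carries $h(e^{-1})=h(e)^{-1}$ and $P(e^{-1})=-\Ad_{h(e)^{-1}}P(e)$, which obey the same relations.

Our graphs have $n$ vertices, each equipped with a frame. From each vertex $v$ leave $z$ edges of fiducial length $\eps$, labelled by unit directions $u(e)\in\mathbb R^3$. At $v$ there meet $z'$ plaquettes $\Box$ of fiducial area $\mathcal A$, labelled by oriented unit normals $u(\Box)$. With sums running over these edges and plaquettes, we define the vertex flux, the volume and the curvature by
\begin{align}\label{EVB}
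E^a(v)=\frac12\sum_eu^a(e)P(e),\quad V(v)=\sqrt{\det E(v)},\quad
B^a(v)=\frac{3\eps^2}{z'\mathcal A}\sum_\Box u^a(\Box)\frac{h(\Box)-h(\Box)^{-1}}2 .
\end{align}
We work on the open set where all $\det E(v)>0$. Omitting the argument $v$ of a scalar quantity means summing over all vertices. Thiemann's identities lead to
\begin{align}
\se(e)&=\frac2\lambda\{V,h(e)\}h(e)^{-1},& \se_a(v)&=\frac3z\sum_eu^a(e)\se(e),& C_E(v)&=\frac2\kappa B^a(v)\cdot\se_a(v),\label{CE}\\
\sk(e)&=\frac1\lambda\{K,h(e)\}h(e)^{-1},& \sk_a(v)&=\frac3z\sum_eu^a(e)\sk(e),& K&=\frac1{\beta^2}\{V,C_E\},\label{KK}
\end{align}
and to the regularised constraint
\begin{align}\label{Cgrav}
C_{\rm grav}(v)=C_E(v)-\frac{1+\beta^2}{\kappa}\,\varepsilon^{abc}\big(\sk_a(v)\times\sk_b(v)\big)\cdot\se_c(v).
\end{align}
For a cubic lattice ($z=6$, $z'=12$, $\mathcal A=\eps^2$) this is the constraint of \cite{AQG,LW} with the traces carried out, and $V$ is the Ashtekar-Lewandowski volume \cite{AL}. The fluxes used in \cite{LW}, which pass through surfaces centred at the vertices, correspond to $E^a(v)$.

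We discretise the matter as well. For a scalar field with potential $U$ and $\{\pi(v),\Phi(v)\}=1$, put $\Delta_a\Phi(v)=\frac3z\sum_eu^a(e)\Phi(e(1))$ and
\begin{align}\label{Ctot}
C(v)=C_{\rm grav}(v)+\frac{\pi(v)^2+|E^a(v)\Delta_a\Phi(v)|^2}{2V(v)}+V(v)\,U(\Phi(v)).
\end{align}
The evolution is generated by $C=\sum_vC(v)$. The Gauss constraint at $v$ is $\sum_eP(e)$, and the vector constraint is $\lambda^{-1}\varepsilon_{abc}E^b\cdot B^c+\pi\Delta_a\Phi$.

\subsection{Clifford lattices and their continuum limit}

Let us first see why global symmetries do not suffice; the obstruction goes back to Turing \cite{Turing}. Suppose the vertices form $r$ orbits of a finite subgroup of $O(4)$. By Jordan's theorem, this group has an abelian subgroup whose index is bounded by an absolute constant. The subgroup preserves two orthogonal planes, so the vertices lie on $O(r)$ tori or circles. The $\eta$-neighbourhood of each of these has volume $O(\eta)$. Hence the vertices cannot become dense while $r$ stays bounded.

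We therefore start from the frames on the unit sphere $S^3=SU(2)$. The spin frame bundle is $\G=SU(2)\times SU(2)$. The element $g=(g^+,g^-)$ lies over $g^+(g^-)^{-1}$ and has the frame vectors $\xi_a=2g^+\tau_a(g^-)^{-1}$, which we declare positively oriented. We equip $\G$ with a bi-invariant Riemannian distance $d$. For the six labels $\alpha=a\pm$, define left-invariant vector fields and group elements by
\begin{align}
Z_{a+}=(2\tau_a,0),\qquad Z_{a-}=(0,-2\tau_a),\qquad t_\alpha=\exp(\eps Z_\alpha),\qquad \eps=\frac{2\pi}L,\quad L\geq5 .
\end{align}
Both $Z_{a+}$ and $Z_{a-}$ move the base point at unit speed along the great circle with tangent $\xi_a$, but they twist the frame in opposite senses. Every $Z_{a+}$ commutes with every $Z_{b-}$. Thus $t_{i+}$ and $t_{j-}$ generate a group $H_k\cong\mathbb Z_L^2$, whose orbits project to square grids on Clifford tori. We now glue such grids so that three of them meet at every vertex.

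\begin{lemma}\label{l1}
For every $\delta>0$ there are a finite set $\Vs$, frames $g_v\in\G$ over distinct points $x_v$ for $v\in\Vs$, and six permutations $T_\alpha$ of $\Vs$ such that:
\begin{itemize}
\item[(a)] $T_{i+}$ and $T_{j-}$ generate a free action of $\mathbb Z_L^2$;
\item[(b)] $d(g_{T_\alpha v},g_vt_\alpha)\leq\delta$ for all $v$ and $\alpha$;
\item[(c)] up to a null set, $\G$ is partitioned into sets $\Omega_v$ of equal Haar measure, with $\Omega_v$ within distance $\delta$ of $g_v$;
\item[(d)] the $T_\alpha$ together act transitively.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta=\delta/20$. The Hopf coordinates $(\sqrt{s_1}e^{2\pi is_2},\sqrt{1-s_1}e^{2\pi is_3})$ on both factors give a continuous map $[0,1]^6\to\G$. It is injective off a null set and carries Lebesgue measure to Haar measure. Cut $[0,1]^6$ into small congruent cubes, listed so that consecutive ones touch. This gives cells $Y_1,\dots,Y_M\subset\G$ of equal measure and diameter at most $\eta$, and points $y_\mu\in Y_\mu$ with $d(y_\mu,y_{\mu+1})\leq2\eta$.

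Let $t\in\G$. Any $r$ of the sets $Y_\mu t$ have total measure $r/M$, so they meet at least $r$ cells. By Hall's marriage theorem there is a permutation $\varsigma_t$ such that $Y_\mu t$ meets $Y_{\varsigma_t\mu}$ for all $\mu$. Hence $d(y_\mu t,y_{\varsigma_t\mu})\leq2\eta$.

Put $\Vs=\{1,\dots,M\}\times\{1,\dots,L^2\}$ and $g_{(\mu,s)}=y_\mu$. Splitting each cell into $L^2$ parts of equal measure gives (c). The group $H_k$ acts freely on $X_k=\{1,\dots,M\}\times H_k$, and assigning the frame $y_\mu t$ to $(\mu,t)$ is equivariant. Number the elements of $H_k$ by $s(t)$. The bijection
\[
\psi_k:X_k\to\Vs,\qquad (\mu,t)\mapsto(\varsigma_t\mu,s(t)),
\]
moves frames by at most $2\eta$. We transport the action of $H_k$ to $\Vs$ by $\psi_k$, which gives (a).

For (d), consider the incidence graph in which each $v$ is joined, by a link of colour $k$, to the $H_k$-orbit containing $\psi_k^{-1}v$. Deleting one link of colour 1 never disconnects its component. Otherwise, the number of elements of $\Vs$ on the side of $v$ would be $0$ modulo $L^2$ when counted by orbits of colour 2, and $1$ modulo $L^2$ when counted by orbits of colour 1. Consequently, if $v$ and $v'$ lie in different components, composing $\psi_1$ with the transposition $(v\,v')$ merges these components.

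Order $\Vs$ lexicographically. Apply this step, whenever needed, to the pairs $(v_1,v_2),(v_3,v_4),\dots$ and then to $(v_2,v_3),(v_4,v_5),\dots$. The result is connected. Each point of $X_1$ is reassigned at most twice, so $\psi_1$ now moves frames by at most $6\eta$, and (b) holds with $12\eta$. Finally, move each $g_v$ by less than $\eta$ to make the $x_v$ distinct.
\end{proof}

From now on $\delta\leq\eps^3$. We join $v$ to $T_\alpha v$ by the projection of the curve $g_v\exp(s\tilde Z)$, $0\leq s\leq\eps$, where $\tilde Z=Z_\alpha+O(\delta/\eps)$ is chosen so that the curve ends at $g_{T_\alpha v}$. We write $h_\alpha(v)$ and $P_\alpha(v)$ for the variables of this edge. Its label $u(e)$ is the $a$-th unit vector, and $u(e^{-1})=-u(e)$. Arbitrarily small deformations remove accidental crossings and make these labels the true tangents at the vertices. They do not affect the estimates below. The plaquettes are the squares spanned by $T_{i+}^{\pm1}$ and $T_{j-}^{\pm1}$, which close by (a).

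We call this connected graph a \emph{Clifford lattice}. It has $z=z'=12$ and $\mathcal A=\eps^2$. Each vertex is a cubic vertex with doubled edges, and $V(v)$ is again the Ashtekar-Lewandowski volume.

Smooth fields are discretised as follows. We regard $A$ as a connection form on $\G$. The components $E^a,e_a,K_a,F_{ab}$ in the frame $g$ are then smooth $\mathfrak{su}(2)$-valued functions on $\G$. We let $h_\alpha(v)$ be the holonomy along the curve above. We let $P_\alpha(v)$ be $\frac12\eps^2E^a$, evaluated at its midpoint and parallel transported to its start. Thus two parallel edges share the flux through a face of area $\eps^2$.

The cells of volume $\eps^3$ cover the sphere $m=n\eps^3/V_0$ times. The Hamiltonian and the symplectic form are both overcounted by this factor, and dividing both by $m$ leaves the flow unchanged.

\begin{theorem}\label{t1}
Let $(A,E)$ be arbitrary smooth fields on $S^3$ with $\det E>0$, and let $N$ be a smooth lapse. On Clifford lattices, uniformly in $v$,
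\begin{align}
C_{\rm grav}(v)=\eps^3C_{\rm GR}(x_v)+O(\eps^4),\qquad \frac1m\sum_vN(x_v)C_{\rm grav}(v)=\int_{S^3}N\,C_{\rm GR}+O(\eps),
\end{align}
where densities are referred to the round volume element.
\end{theorem}

\begin{proof}
The second statement follows from the first and Lemma \ref{l1}(c). For the first, all continuum fields are evaluated at $g_v$.

\emph{Step 1: building blocks.} Let $J^a(v)$ be the sum of the four fluxes leaving $v$ in the directions $\pm a$. Let $w_i(v)=2\,\partial V/\partial E^i(v)=E^j(v)\times E^k(v)/V(v)$, so that $E^i(v)=w_j(v)\times w_k(v)$. Taylor expansion of the fluxes about $g_v$ gives
\begin{align}\label{blocks}
E^a(v)=\eps^2E^a+O(\eps^4),\qquad J^a(v)=O(\eps^3),\qquad w_a(v)=\eps e_a+O(\eps^3).
\end{align}
For $s,t=\pm1$, let $\Box_{st}$ be the plaquette which starts along $T_{i+}^s$ and continues along $T_{j-}^t$. Up to $O(\delta)$, its holonomy is that of the closed square generated by the commuting fields $sZ_{i+}$ and $tZ_{j-}$. These project to $s\xi_i$ and $t\xi_j$. Hence
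\begin{align}\label{plaq}
h(\Box_{st})=1+st\,\eps^2F_{ij}+O(\eps^3),\qquad B^k(v)=\eps^2F_{ij}+O(\eps^3).
\end{align}

\emph{Step 2: shift operators.} On functions $\phi:\Vs\to\mathfrak{su}(2)$ define $(S_\alpha\phi)(v)=\Ad_{h_\alpha(v)}\phi(T_\alpha v)$ and
\[
\nabla_\alpha=\tfrac12(S_\alpha-S_\alpha^{-1}),\qquad M_\alpha=\tfrac14(2+S_\alpha+S_\alpha^{-1}),\qquad M_a=\tfrac12(M_{a+}+M_{a-}).
\]
The operator $S_\alpha$ preserves the supremum norm and the product $\langle\phi,\phi'\rangle=\sum_v\phi(v)\cdot\phi'(v)$. So $\nabla_\alpha$ is antisymmetric and $M_\alpha$ is symmetric. On samples of a smooth function on $\G$ we have $S_\alpha^{\pm1}=1\pm\eps\D_\alpha+O(\eps^2)$, where $\D_\alpha=Z_\alpha+[A(Z_\alpha),\,\cdot\,]$.

Let $W$ be a function of the holonomies, the $E^a(v)$ and the $J^a(v)$. Applying (\ref{alg}) at both ends of an edge gives
\begin{align}\label{ends}
\frac1\lambda\{W,h_\alpha\}h_\alpha^{-1}=\frac{1+S_\alpha}2\,\frac{\partial W}{\partial E^a}+(1-S_\alpha)\frac{\partial W}{\partial J^a}.
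\end{align}
For $W=V$ we get $\se(e)=\frac s2(1+S_\alpha^s)w_a$ on the edge from $v$ to $T_\alpha^sv$. Therefore $\se_a=M_aw_a=\eps e_a+O(\eps^2)$, with no sum over $a$. It remains to prove $\sk_a=\eps K_a+O(\eps^2)$. By (\ref{ends}) it suffices to show
\begin{align}\label{goal}
\frac{\partial K}{\partial E^a(v)}=\eps K_a+O(\eps^2),\qquad \frac{\partial K}{\partial J^a(v)}=O(\eps^2).
\end{align}

\emph{Step 3: the bracket $\{V,C_E\}$.} We have $C_E=\frac2\kappa\sum_k\langle B^k,M_kw_k\rangle$, and $V$ acts on each of the three factors. Each variable occurs in a bounded number of summands, so the following estimates are uniform.

The action on $w_k$ is determined by $\{V,E^a(v)\}=\frac\lambda8w_a\times J^a$ (no sum). The resulting terms are linear in $B$, linear in $J$ and homogeneous of degree zero in $E$. By (\ref{blocks}) and (\ref{plaq}), their $J$-derivatives are $O(\eps^2)$ and their $E$-derivatives are $O(\eps^3)$. No other term contains $J$.

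The action on $M_k$ gives a quadratic form in $w$ whose coefficients depend only on holonomies and are $O(\eps^2)$. Since $w=O(\eps)$ and $\partial w/\partial E=O(\eps^{-1})$, any such form has $E$-derivatives of order $\eps^2$.

For the action on $B^k$, we vary the four edges of a plaquette and use $h(\Box_{st})=1+O(\eps^2)$. Up to terms linear in $w$ with coefficients $O(\eps^2)$,
\[
\{V,h(\Box_{st})^{\pm1}\}=\pm\frac\lambda4\Big[t(S_{i+}^s-1)(1+S_{j-}^t)w_j-s(S_{j-}^t-1)(1+S_{i+}^s)w_i\Big].
\]
We sum over $s,t$ with the weight $st/8$ from (\ref{EVB}). Up to terms which contribute only to the errors in (\ref{goal}), this yields
\begin{align}
K=\frac{Q}{2\beta},\qquad Q=\sum_{(i,j,k)}\big\langle\nabla_{i+}M_{j-}w_j-\nabla_{j-}M_{i+}w_i,\;M_kw_k\big\rangle .
\end{align}

\emph{Step 4: the gradient of $Q$.} The variable $w_k$ occurs once in each of the three summands, so
\begin{align*}
\frac{\partial Q}{\partial w_k}&=M_k(\nabla_{i+}M_{j-}w_j-\nabla_{j-}M_{i+}w_i)+M_{k+}\nabla_{i-}M_jw_j-M_{k-}\nabla_{j+}M_iw_i\\
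&=\eps^2(\D_{i+}e_j-\D_{j-}e_i)+\eps^2(\D_{i-}e_j-\D_{j+}e_i)+O(\eps^3).
\end{align*}
Since $[Z_{i\pm},Z_{j\mp}]=0$, both parentheses in the last line equal the covariant exterior derivative $(d_Ae)(\xi_i,\xi_j)$. Because $d_\Gamma e=0$, this is $\beta(K_i\times e_j-K_j\times e_i)$. For a variation $w'$ of $w$ at the single vertex $v$, the leading variation of $Q$ is therefore
\[
2\beta\eps^2\sum_{(i,j,k)}K_i\cdot(e_j\times w_k'+w_j'\times e_k).
\]
The corresponding variation of $E^i(v)=w_j\times w_k$ is $\eps(e_j\times w_k'+w_j'\times e_k)$ to leading order. Hence $\partial Q/\partial E^i(v)=2\beta\eps K_i+O(\eps^2)$, which proves (\ref{goal}). Inserting $B^a$, $\se_a$ and $\sk_a$ into (\ref{Cgrav}) gives the claim.
\end{proof}

\subsection{The closed isotropic sector}
\label{s23}

Let $\vartheta^\pm=(g^\pm)^{-1}dg^\pm$. The round co-triad on $\G$ is $\omega=\frac12(\vartheta^+-\vartheta^-)$. Its spin connection is $\Gamma=\frac12(\vartheta^++\vartheta^-)$, as the Maurer-Cartan equations give $d_\Gamma\omega=0$. The closed FLRW data are $A=\Gamma+c\,\omega$ and $e=\sqrt p\,\omega$, that is,
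\begin{align}
A(Z_{a\pm})=(c\pm1)\tau_a,\qquad E^a=p\,\tau_a .
\end{align}
Accordingly, we consider the lattice configurations
\begin{align}\label{sector}
h_{a\pm}(v)=e^{\eps(c\pm1)\tau_a},\qquad P_{a\pm}(v)=\frac{\eps^2}2(p\pm q)\tau_a,\qquad \Phi(v)=\Phi,\qquad \pi(v)=\frac{\eps^3}{V_0}\pi_\Phi,
\end{align}
with $p>0$. For $q=0$ they agree with the discretised FLRW data up to errors $O((1+|c|)\delta)$ in $h$ and in $P/(\eps^2p)$. Here $\delta$ can be made arbitrarily small at fixed $\eps$. The parameter $q$ records how the flux $E^a(v)=\eps^2p\,\tau_a$ is shared between two parallel edges.

The next lemma replaces global symmetry. It also applies to a periodic cubic lattice, where $\alpha=a$ takes three values and the $T_a$ are the translations. We call a configuration \emph{diagonal} if $h_\alpha(v)=e^{b_\alpha\tau_a}$ and $P_\alpha(v)=P_\alpha\tau_a$, with $b_\alpha$, $P_\alpha$, $\Phi$ and $\pi$ independent of $v$.

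\begin{lemma}\label{l2}
Let $W$ be one of $V,C_E,K,C_{\rm grav},C$, and let $\overline W$ be the restriction of $W/n$ to diagonal configurations. The flow of $W$ preserves these configurations, and on them
\begin{align}\label{diag}
\dot b_\alpha=\lambda\frac{\partial\overline W}{\partial P_\alpha},\qquad \dot P_\alpha=-\lambda\frac{\partial\overline W}{\partial b_\alpha},\qquad\dot\Phi=\frac{\partial\overline W}{\partial\pi},\qquad\dot\pi=-\frac{\partial\overline W}{\partial\Phi}.
\end{align}
On a Clifford lattice the subset $b_{a\pm}=b_\pm$, $P_{a\pm}=P_\pm$ is preserved too. There (\ref{diag}) holds for $(b_\pm,P_\pm)$ with $\lambda$ replaced by $\lambda/3$.
\end{lemma}

\begin{proof}
Collect $h_\alpha(v),P_\alpha(v),\Phi(v),\pi(v)$ into one variable $\zeta(v)$. The phase space is the product of $n$ identical factors, one for each $\zeta(v)$. Call $W$ \emph{local} if
\[
W=\sum_v\phi\big(\zeta(R_1v),\dots,\zeta(R_rv)\big)
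\]
for a fixed function $\phi$ and fixed words $R_l$ in the $T_\alpha^{\pm1}$. Every word is a bijection of $\Vs$, so
\begin{align}\label{local}
\frac{\partial W}{\partial\zeta(v)}=\sum_{l=1}^r(\partial_l\phi)\big(\zeta(R_1R_l^{-1}v),\dots,\zeta(R_rR_l^{-1}v)\big).
\end{align}
Thus $\{W,\zeta(v)\}$ is again a fixed function of $\zeta$ at fixed words applied to $v$. It follows successively that $V$, $C_E$, $K$, $C_{\rm grav}$ and $C$ are local. If $\zeta(v)=\zeta$ for all $v$, then (\ref{local}) is independent of $v$ and equals the differential of $\phi(\zeta,\dots,\zeta)$. So constant configurations stay constant. They evolve as on the graph with one vertex, on which all $T_\alpha$ are the identity.

On that graph, let $\rho_a$ conjugate all variables by $e^{\pi\tau_a}$ and reverse the edges in the two directions other than $a$. This map preserves (\ref{alg}) and permutes the plaquettes. It rotates both the spatial and the internal index of $E^b_I$ and $B^b_I$ by $\pi$ about the $a$-axis. Hence it leaves $V$ invariant and then, by (\ref{CE})--(\ref{Ctot}), also $C_E$, $K$, $C_{\rm grav}$ and $C$. The flows of these functions commute with the $\rho_a$, so they preserve the common fixed points. This step is the symmetry restriction of \cite{KL}.

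The common fixed points are exactly the diagonal configurations. On them the symplectic form restricts to $\lambda^{-1}\sum_\alpha dP_\alpha\wedge db_\alpha+d\pi\wedge d\Phi$, which gives (\ref{diag}). Finally, permuting spatial and internal indices cyclically is also a symmetry, since it maps the pair $(i+,j-)$ to $(j+,k-)$. Its fixed points among the diagonal configurations form the last subset, where each $dP_\pm\wedge db_\pm$ occurs three times.
\end{proof}

\begin{theorem}\label{t2}
On every Clifford lattice, the flow of $C$ preserves the configurations (\ref{sector}). On them the Gauss and vector constraints vanish, and $C(v)=\eps^3C_{\rm red}/V_0$ at every vertex, where
\begin{align}\label{Cred}
C_{\rm red}=\frac{6V_0}\kappa\sqrt p\left[f(c)-\frac{1+\beta^2}{4\beta^2}f'(c)^2\right]+\frac{\pi_\Phi^2}{2V_0p^{3/2}}+V_0p^{3/2}U(\Phi),\qquad f(c)=\frac{\sin^2(\eps c)-\sin^2\eps}{\eps^2}.
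\end{align}
The variables $(c,p,\Phi,\pi_\Phi)$ follow the flow of $C_{\rm red}$ with $\{p,c\}=\kappa\beta/(6V_0)$ and $\{\pi_\Phi,\Phi\}=1$. The remaining variable decouples and obeys $\dot q=\beta\sqrt p\,\sin(2\eps)/\eps$.
\end{theorem}

\begin{proof}
We work on the subset $(b_\pm,P_\pm)$ of Lemma \ref{l2} and put $P=P_++P_-$. Then $E^a(v)=P\tau_a$, $\overline V=P^{3/2}$ and $\se_a=\sqrt P\,\tau_a$. With $h=e^{b_+\tau_i}$ and $\tilde h=e^{b_-\tau_j}$,
\[
h(\Box_{st})=1+[h^s,\tilde h^t]\,h^{-s}\tilde h^{-t}=1+4st\sin\tfrac{b_+}2\sin\tfrac{b_-}2\;\tau_k\,h^{-s}\tilde h^{-t}.
\]
Since $\sum_{s,t}h^{-s}\tilde h^{-t}=4\cos\frac{b_+}2\cos\frac{b_-}2$, we obtain $B^k=\sin b_+\sin b_-\,\tau_k$. By Lemma \ref{l2}, the remaining brackets can be computed on the subset:
\[
\overline C_E=\frac6\kappa\sqrt P\sin b_+\sin b_-,\qquad \overline K=\frac3{2\beta}P\sin(b_++b_-),\qquad \sk_a=\frac{\sin(b_++b_-)}{2\beta}\,\tau_a .
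\]
Therefore
\begin{align}\label{Cbar}
\overline C=\frac6\kappa\sqrt P\left[\sin b_+\sin b_--\frac{1+\beta^2}{4\beta^2}\sin^2(b_++b_-)\right]+\frac{\pi^2}{2P^{3/2}}+P^{3/2}U(\Phi).
\end{align}
This depends on $P_\pm$ only through their sum. Hence $\dot b_+=\dot b_-$, and the condition $b_+-b_-=2\eps$, which defines (\ref{sector}), is preserved.

Now substitute $b_\pm=\eps(c\pm1)$, $P=\eps^2p$ and $\pi=\eps^3\pi_\Phi/V_0$. As $\sin b_+\sin b_-=\eps^2f$ and $\sin(b_++b_-)=\eps f'$, we get $\overline C=\eps^3C_{\rm red}/V_0$. The equations (\ref{diag}) become
\[
\dot c=\frac{\lambda}{3V_0}\frac{\partial C_{\rm red}}{\partial p},\qquad \dot p=-\frac\lambda{3V_0}\frac{\partial C_{\rm red}}{\partial c},\qquad \eps^2\dot q=\beta\sqrt P\sin(b_+-b_-),
\]
together with Hamilton's equations for $(\Phi,\pi_\Phi)$. The Gauss constraint vanishes because the fluxes of opposite edges cancel. The vector constraint vanishes because $E^b\cdot B^c$ is symmetric in $b,c$ and $\Delta_a\Phi=0$.
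\end{proof}

In particular, every solution with $C_{\rm red}=0$ gives an exact solution of the full lattice theory, on which all constraints hold at all vertices and all times. The curvature enters through the conserved difference $b_+-b_-$, and $q$ is proportional to its conjugate momentum. The holonomies, the fluxes $E^a(v)$, the volume and the constraints are all independent of $q$. For these quantities the property assumed in \cite{LW} thus holds exactly.

If one insists on cells which do not overlap, there are still exact models at six values of $\eps$. Take a regular convex 4-polytope, as in the Regge cosmology of \cite{CW}, and project it onto $S^3$. Its edges have length $\eps$. Its faces, which serve as plaquettes, are regular $\varrho$-gons with angle $\theta$ and area $\mathcal A=\varrho\theta-(\varrho-2)\pi$. They satisfy $\sin\frac\theta2\cos\frac\eps2=\cos\frac\pi\varrho$. The FLRW data are
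\begin{align}\label{poly}
h(e)=e^{\eps c\,u(e)}h_\Gamma(e),\qquad P(e)=\frac6z\,\eps^2p\,u(e),
\end{align}
where $h_\Gamma$ is the holonomy of the round spin connection. The matter is as in (\ref{sector}).

\begin{proposition}\label{p1}
On each regular polytope the flow of $C$ preserves (\ref{poly}). The conclusions of Theorem \ref{t2} hold without the variable $q$ and with
\begin{align}\label{fpoly}
f(c)=-\frac2{\mathcal A}\cos\tfrac\theta2\,\cos\tfrac{\eps c}2\;\mathsf U_{\varrho-1}\!\left(\sin\tfrac\theta2\cos\tfrac{\eps c}2\right),
\end{align}
where $\mathsf U_{\varrho-1}(\cos x)=\sin(\varrho x)/\sin x$ is a Chebyshev polynomial.
\end{proposition}

\begin{proof}
The rotation group of the polytope, lifted to $\G$, acts symplectically on the lattice phase space and preserves $V,C_E,K$ and $C$. It contains a nontrivial rotation about every edge. So at a fixed point both $h(e)h_\Gamma(e)^{-1}$ and $P(e)$ commute with $u(e)$. The group is transitive on oriented edges, so its fixed points are exactly (\ref{poly}) with constant matter variables. As in Lemma \ref{l2}, the flows restrict to this set. Its gravitational symplectic form is $3n\eps^3\lambda^{-1}dp\wedge dc$, and on it $V(v)=\eps^3p^{3/2}$ and $\se_a=\eps\sqrt p\,\tau_a$.

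Carry a frame around a face, with $\xi_1$ along the edges and $\xi_3$ normal to the face. The spin frame returns with a minus sign, so $h(\Box)=-X^\varrho$ with $X=e^{\eps c\tau_1}e^{(\pi-\theta)\tau_3}$. Here $\frac12\Tr X=\sin\frac\theta2\cos\frac{\eps c}2$, and the $\tau_3$-component of $X$ is $2\cos\frac\theta2\cos\frac{\eps c}2$. The traceless part of $X^\varrho$ is $\mathsf U_{\varrho-1}(\frac12\Tr X)$ times that of $X$. So the normal component of $\frac12(h(\Box)-h(\Box)^{-1})$ is $\mathcal Af(c)$.

The stabiliser of a vertex is the rotation group of a Platonic solid. It forces $B^a_I$ to be a multiple of $\delta^a_I$, and taking the trace gives $B^a=\eps^2f\tau_a$. It also forces $\sum_eu(e)=0$, so the Gauss and vector constraints vanish. Finally, $K=3n\eps^3pf'/(2\beta)$ and $\sk_a=\eps f'\tau_a/(2\beta)$, which gives (\ref{Cred}) with (\ref{fpoly}).
\end{proof}

\section{Analysis of the exact effective constraint}
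\label{s3}

We now take a massless scalar field, $U=0$, as a clock. Its momentum is conserved, and we assume $\pi_\Phi>0$; the opposite sign follows from $\Phi\to-\Phi$. The lapse is one, so $t$ is the proper time of the FLRW metric with scale factor $a=\sqrt p$.

\subsection{Preliminary analysis}

Put $b=\eps c$. On a Clifford lattice, the gravitational part of (\ref{Cred}) is $-6V_0\sqrt p\,\chi(b)/(\kappa\beta^2\eps^2)$, where
\begin{align}\label{chi}
\chi(b)=\beta^2\sin^2\eps+\sin^2b-(1+\beta^2)\sin^4b .
\end{align}
Let $p_{\rm cl}=\sqrt{\kappa/12}\,\pi_\Phi/V_0$ be the value of $p$ at the recollapse in general relativity, and let $p_0=\beta\eps\,p_{\rm cl}$. The constraint, and Hamilton's equations on the constraint surface, read
\begin{align}\label{eom}
p=\frac{p_0}{\sqrt{\chi(b)}},\qquad \dot b=-\frac{2\chi(b)}{\beta\eps\sqrt p},\qquad \dot a=\frac{\chi'(b)}{2\beta\eps},\qquad\dot\Phi=\frac{\pi_\Phi}{V_0p^{3/2}} .
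\end{align}
The function $\chi$ is quadratic in $\sin^2b$, with $\chi(0)>0$ and $\chi(\pi/2)=-\beta^2\cos^2\eps<0$. Modulo $\pi$, it is therefore positive exactly for $|b|<b_*$, where
\begin{align}
\sin^2b_*=\frac{1+\sqrt\Delta}{2(1+\beta^2)},\qquad \Delta=1+4\beta^2(1+\beta^2)\sin^2\eps .
\end{align}
Every solution lies in this interval, and $b$ decreases strictly along it.

\subsection{Solution in closed form}

\begin{theorem}\label{t3}
On a Clifford lattice, every solution of (\ref{eom}) has the following properties.
\begin{itemize}
\item[(i)] It is given in terms of Jacobi functions by
\begin{align}\label{sol}
\tan b=y_*\cn u,\qquad p=p_0\,\frac{1+y_*^2\cn^2u}{\Delta^{1/4}\,y_*\sn u\,\dn u},\qquad u=\sqrt{\frac\kappa3}\,\Delta^{1/4}(\Phi-\Phi_0)\in(0,2\mathbf K).
\end{align}
Here $y_*=\tan b_*$, the modulus $\nu$ is fixed by $2\nu^2-1=(1+2\beta^2\sin^2\eps)/\sqrt\Delta$, and $\mathbf K$ is the quarter period.
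\item[(ii)] It has exactly three turning points: a bounce, a recollapse and a second bounce, with
\begin{align}\label{turn}
p_{\rm rec}=\frac{\eps}{\sin\eps}\,p_{\rm cl},\qquad p_{\rm bounce}=2\beta\eps\sqrt{\frac{1+\beta^2}\Delta}\;p_{\rm cl}.
\end{align}
\item[(iii)] It exists for all $t\in\mathbb R$, and $a(t)/|t|\to\sqrt\Delta\,\sin(2b_*)/(2\beta\eps)$ as $t\to\pm\infty$.
\item[(iv)] The FLRW metric has bounded curvature in the comoving frame and is timelike and null geodesically complete.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By (\ref{eom}), $db/d\Phi=-\sqrt{\kappa\chi/3}$. For $y=\tan b$ this becomes
\[
\frac3\kappa\Big(\frac{dy}{d\Phi}\Big)^2=(1+y^2)^2\chi=\beta^2\sin^2\eps+(1+2\beta^2\sin^2\eps)\,y^2-\beta^2\cos^2\eps\;y^4 .
\]
As a quadratic in $y^2$, the right side has discriminant $\Delta$ and positive root $y_*^2=\nu^2\sqrt\Delta/(\beta^2\cos^2\eps)$. It therefore equals $\sqrt\Delta\,(y_*^2-y^2)(1-\nu^2+\nu^2y^2/y_*^2)$, with $0<\nu<1$. This is the differential equation of $y_*\cn u$. The formula for $p$ follows from $(1+y^2)\sqrt\chi=\Delta^{1/4}y_*\sn u\dn u$.

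(ii) We have $\chi'=\sin(2b)\,[1-2(1+\beta^2)\sin^2b]$. In $(-b_*,b_*)$ this has three zeros, all simple. At $b=0$, $\chi$ has the local minimum $\beta^2\sin^2\eps$. At the other two it has the maximum $\Delta/(4(1+\beta^2))$. Now use $p=p_0/\sqrt\chi$.

(iii) By (\ref{eom}), $dt=-\frac12\beta\eps\sqrt{p_0}\,\chi^{-5/4}db$. The integral diverges at both zeros $\pm b_*$. Hence $t$ covers $\mathbb R$, and $b\to\mp b_*$ as $t\to\pm\infty$. The limit of $\dot a$ follows from $\chi'(\mp b_*)=\pm\sqrt\Delta\sin2b_*$.

(iv) By (ii), $a$ is bounded below by a positive constant. Then (\ref{eom}) shows that $\dot a$ and $\ddot a=\chi''\dot b/(2\beta\eps)$ are bounded. So are the curvature components $\ddot a/a$ and $(\dot a^2+1)/a^2$. The affine parameter of a null geodesic is proportional to $\int a\,dt$. The proper time of a timelike geodesic is $\int(1+j^2/a^2)^{-1/2}dt$ with constant $j$. Both integrals diverge in both time directions.
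\end{proof}

Each bounce is asymmetric, since it joins the recollapsing universe to a branch which never recollapses. On the outer branches the volume diverges at finite $\Phi$, as seen numerically in \cite{LW}. By (iii) this takes infinite proper time and the expansion is linear, so there is no big rip. For $k=0$ and a fixed regulator, the outer branch is likewise known not to be de Sitter space \cite{LS}.

The singularities are also resolved on the regular polytopes. There (\ref{eom}) holds with the even function $\chi=\eps^2[\frac14(1+\beta^2)f'^2-\beta^2f]$. It is positive at $c=0$, because $f(0)=-\frac2{\mathcal A}\sin\frac{\mathcal A}2<0$. The periodic function (\ref{fpoly}) has a simple zero at $c=1$, hence a positive maximum, and there $\chi<0$. So $\chi$ has a first positive zero $b_*$. The arguments for (iii) and (iv) then show that the solution through $c=0$ exists for all $t$, has bounded curvature and is causally geodesically complete, with $p\to\infty$ at both ends.

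\subsection{Comparison with earlier closed models}

Up to a shift of $c$ and the choice of regulator, the function $f$ in (\ref{Cred}) is the regularised curvature of \cite{SKL,APSV}. Theorem \ref{t2} thus derives this Euclidean term from a lattice theory with no symmetry imposed. The Lorentzian terms differ: those works eliminate it by an identity special to FLRW, whereas (\ref{main}) contains the same Lorentzian term as the flat model of \cite{YDM,DL}.

We now turn to the hyperspherical lattice of \cite{LW}, with spacing $\eps$ in the coordinates $(r,\theta,\varphi)$. Put $\ell=(1,\sin r,\sin r\sin\theta)$. In our normalisation of $c$, its FLRW data at interior points are
\begin{align}\label{hyper}
h_a=\exp\big(b\,\ell_a\tau_a+\eps\Gamma_a\big),\qquad P_i=\eps^2p\,\ell_j\ell_k\,\tau_i+O(\eps^3),\qquad b=\eps c,
\end{align}
where $\Gamma_a$ is bounded and independent of $c$ and $p$.

\begin{proposition}\label{p2}
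Fix $p>0$. For every $b$ outside a discrete subset of $\mathbb R$ and all sufficiently small $\eps$, the Hamiltonian vector field of $C_{\rm grav}$ at (\ref{hyper}) is not tangent to the family (\ref{hyper}).\footnote{In \cite{LW} only $h$ and $E^a(v)$ occur, and the fluxes are taken to commute. The proof covers this bracket too. The bracket is local and invariant under the $\rho_a$, and it gives the same equations (\ref{diag}) on diagonal configurations. The Jacobi identity is never used.}
\end{proposition}

\begin{proof}
The function $C_{\rm grav}$ is local and homogeneous of degree $1/2$ in the fluxes. Near an interior point, $\eps\{C_{\rm grav},h_a\}h_a^{-1}$ is therefore a fixed smooth function of $h$ and $\eps^{-2}P$ on a bounded block of a cubic lattice. As $\eps\to0$, these arguments converge to the diagonal configuration $b_a=b\ell_a$, $P_i=p\ell_j\ell_k$. By Lemma \ref{l2}, the limit is $\lambda(\partial\overline C_{\rm grav}/\partial P_a)\,\tau_a$.

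As in the proof of Theorem \ref{t2}, diagonal configurations have $B^k=\sin b_i\sin b_j\,\tau_k$. Further, $\se_k=\sqrt{P_iP_j/P_k}\,\tau_k$, and $\overline K=\beta^{-1}\sum_iP_i\varkappa_i$ with $\varkappa_i=\frac12\sin b_i(\cos b_j+\cos b_k)$. This gives the known Bianchi I constraint \cite{GM,KL}
\[
\overline C_{\rm grav}=\frac2\kappa\sum_{(i,j,k)}\sqrt{\frac{P_iP_j}{P_k}}\left[\sin b_i\sin b_j-\frac{1+\beta^2}{\beta^2}\varkappa_i\varkappa_j\right].
\]

Suppose the vector field is tangent along a sequence $\eps\to0$. Then $\eps\{C_{\rm grav},h_a\}=\gamma_\eps\,\partial_bh_a$, with one number $\gamma_\eps$ for all edges. Since $(\partial_bh_a)h_a^{-1}\to\ell_a\tau_a$, the $\gamma_\eps$ converge to some $\gamma$. Moreover, $\gamma\ell_a=\lambda\,\partial\overline C_{\rm grav}/\partial P_a$ at every interior point. Multiply by $P_a$ and sum over $a$. Euler's identity gives $3\gamma p\,\ell_1\ell_2\ell_3=\frac\lambda2\overline C_{\rm grav}$. So $\overline C_{\rm grav}/(\ell_1\ell_2\ell_3)$ must be independent of the point. However,
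\begin{align}\label{expand}
\frac{\overline C_{\rm grav}}{\ell_1\ell_2\ell_3}=\frac{6\sqrt p}\kappa\left[\Big(b^2-\frac{|\ell|^2}9b^4\Big)-\frac{1+\beta^2}{\beta^2}\Big(b^2-\frac{4|\ell|^2}9b^4\Big)\right]+O(b^6),
\end{align}
and the coefficient of $|\ell|^2b^4$ is nonzero for every $\beta$. Choose two interior points with different $|\ell|$. The difference of (\ref{expand}) between them is an entire function of $b$ which is not identically zero. Its zeros form the exceptional discrete set.
\end{proof}

A homogeneous scalar field with density $O(\eps^{-2})$, as required by the constraint, does not help. It adds a multiple of $\{V,h_a\}$, which in the limit only shifts $\gamma$. The failure occurs at leading order when $b$ is of order one, which is the regime of the bounces. Its cause is that the edges have different proper lengths, so the holonomy corrections set in at different times in different places.

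Equation (\ref{expand}) also explains the fit in \cite{LW}. There $\sin^2b$ and $\frac14\sin^22b$ appear as $\sin^2(\alpha b)/\alpha^2$ and $\sin^2(2\alpha b)/(4\alpha^2)$, with the fitted value $\alpha=0.867-0.116\,\eps$. The volume average of $|\ell|^2$ is $1+\frac34+\frac12=\frac94$. Matching the quartic terms of the averaged expression (\ref{expand}) gives $\alpha^2=3/4$ for both the Euclidean and the Lorentzian part, so $\alpha=\sqrt3/2\approx0.866$. This is the root mean square edge length of that lattice in units of $\eps$.

Finally, \cite{LW} found a correction at the recollapse which is linear in $\eps$, and suggested using it to bound the spacing. In (\ref{turn}) the relative correction is $\eps^2/6+O(\eps^4)$. The linear term is therefore not a general consequence of Thiemann's regularisation.

\section{Conclusion}
\label{s4}

We have constructed finite, connected graphs in $S^3$ with arbitrarily small spacing on which Thiemann's constraint has the right continuum limit and an exactly preserved $k=+1$ sector. The reduced constraint (\ref{main}) holds to all orders in $\eps$ and contains no fitted parameter. With a massless scalar field, the recollapse, the two asymmetric bounces and geodesic completeness follow analytically. This confirms, on different graphs, the qualitative picture of \cite{LW}, although the reduction assumed there is false on the hyperspherical lattice.

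Several limitations remain. The Clifford lattices are not dual to cell decompositions, while the regular polytopes cannot be refined. We do not know whether some refinable family of cell decompositions has an exact isotropic sector. On a Clifford lattice the sharing of flux between parallel edges drifts, which would be visible to observables that resolve single edges. We have not studied the stability of the sector under inhomogeneous perturbations, nor the quantum evolution. The regulator is also independent of the phase space point, so a derivation of the $\bar\mu$-scheme of \cite{APS} for $k=+1$ is still open.

\end{document}
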